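\documentclass[11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\zz}{\langle z\rangle}
\newcommand{\Hf}{H^{\rm free}}

\title[A queuing transition for long jumps exclusion]{A queuing transition for
the long jumps asymmetric exclusion with a slow barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the totally asymmetric exclusion process on $\Z$ in which jumps of
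length $r$ have rate $r^{-1-\gamma}$, $\gamma>1$, and jumps across the origin are
slowed down. Its hydrodynamic limit is the Burgers equation, with the current
through the origin capped at a constant $J$. For nearest-neighbor jumps, every
slowdown makes $J$ smaller than the maximal current of the bulk. We prove that
this is false for $\gamma<3/2$. A weak slow bond has no macroscopic effect, and
a barrier of thickness $b$, which slows every crossing jump, can create a queue
if and only if $b$ exceeds a critical value $b_c\in(0,\infty)$. Both statements
follow from two-sided bounds on $J$ for general barriers. In contrast,
multiplying all crossing rates by $\alpha<1$ lowers $J$ for every $\gamma<2$,
and the loss is of order $(1-\alpha)^2$ when $\gamma<3/2$.
\end{abstract}
\maketitle

\section{Introduction}

A basic task of statistical mechanics is to decide which features of a
microscopic dynamics survive at large scales. The exclusion process \cite{Sp} is
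a standard setting for this question. Particles jump at random on a lattice, at
most one occupies each site, and after rescaling their density solves a partial
differential equation, the \emph{hydrodynamic equation}. One can then insert a
defect and ask whether the equation changes.

For symmetric long jumps this was studied by Cardoso, Gon\c calves and
Jim\'enez-Oviedo \cite{CGJ1,CGJ2}. They multiply the rates across a hyperplane
by $\alpha n^{-\beta}$, where $n$ is the scaling parameter, and obtain the heat
equation, with boundary conditions only when $\beta\ge1$. In particular, a
barrier of fixed strength is invisible in their setting.

When the particles have a drift, a barrier of fixed strength can hold back a
macroscopic queue. Janowsky and Lebowitz \cite{JL} asked whether this happens
for an arbitrarily weak defect. This is the \emph{slow bond problem}. For
finite-range jumps, the hydrodynamic limit is known in terms of the largest
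current that the defect can carry \cite{Se,Ba}, but those results do not
determine that current. For the nearest-neighbor totally asymmetric process,
simulations suggested a queuing transition at a positive strength of the defect
\cite{HTN}. Basu, Sidoravicius and Sly \cite{BSS} proved that there is none:
every slowdown lowers the maximal current. The loss is smaller than any power of
the slowdown \cite{SSZ}.

In this article we prove that the queuing transition does occur when jumps are
long. Particles jump to the right on $\Z$ with rates
\begin{equation}\label{p}
p(r)=r^{-1-\gamma},\qquad r\ge1,\quad \gamma>1,
\end{equation}
and the jumps that cross the origin have smaller rates $q(r)$. We obtain the
hydrodynamic limit with no entropy assumption on the initial distribution. Our
main result, Theorem \ref{main}, bounds the loss of maximal current from above
and from below. For $\gamma<3/2$ it gives a family of barriers, each slowing
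\emph{all} crossing jumps, whose loss is exactly zero up to a positive critical
strength and positive beyond it. As far as we know, such a transition had not
been proved for any totally asymmetric exclusion process.

Without a barrier, the hydrodynamic limit of this model is due to Sethuraman and
Shahar \cite{SS}. The exponent $3/2$ also appears in its equilibrium
fluctuations, which are Gaussian for $\gamma<3/2$ \cite{GJ}. The work closest to
ours is that of Szavits-Nossan and Uzelac \cite{SU}, who inserted one
inaccessible site. Their simulations and mean-field calculation indicate that it
creates a queue only when $\gamma$ exceeds a threshold, which they place at
$4/3$.

The argument of \cite{BSS} uses last passage percolation, which is not available
here. We use instead that the expected current is a monotone function of the
initial height profile, by a coupling of the type introduced in \cite{FLS}. The
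main step is an inequality for monotone functions under a slowly varying product
measure. It turns a mean-field computation into a rigorous bound, valid for all
times. Its proof replaces occupation variables by block averages, in the spirit
of \cite{JM}. An invisible barrier requires an exact identity for the current,
so no additive error is allowed, however small. For this reason we also use
monotonicity to control the contribution of rare configurations.

Our method is one-dimensional. It does not decide the effect of a weak slow bond
for $\gamma\ge3/2$, nor of a weak uniform barrier for $\gamma\ge2$. It also does
not locate the transition, so it does not test the value $4/3$.

The article is organized as follows. Section \ref{sres} contains the model and
the results. Section \ref{sheur} explains the exponent $3/2$ and states the main
estimate. Sections \ref{stight} and \ref{schar} prove the hydrodynamic limit. We
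prove the main estimate in Section \ref{sest} and apply it in Section
\ref{scur}. Three appendices contain the couplings, a discrete convergence and
the bound on rare configurations.

\section{Statement of results}\label{sres}

\subsection{The model}
The state space is $\Omega=\{0,1\}^{\Z}$. A \emph{barrier} is a nonincreasing
function $q:\{1,2,\dots\}\to[0,\infty)$ with $q\le p$. For $x<y$ set
\[
c(x,y)=\begin{cases}q(y-x),& x<0\le y,\\ p(y-x),&\text{otherwise.}\end{cases}
\]
The process $(\eta_t)_{t\ge0}$ has generator
\[
\cL g(\eta)=\sum_{x<y}c(x,y)\,\eta(x)[1-\eta(y)]\,[g(\eta^{x,y})-g(\eta)],
\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. When
$q=p$, the Bernoulli product measure of density $\rho$ is invariant and carries
the current
\[
f(\rho)=m\rho(1-\rho),\qquad m=\sum_{r\ge1}rp(r).
\]
The maximal current of the bulk is therefore $m/4$. We have three examples in
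mind.
\begin{itemize}
\item The \emph{slow bond}: $q(1)=\alpha\in[2^{-1-\gamma},1)$, and $q(r)=p(r)$
for $r\ge2$.
\item The \emph{thick barrier}: $q(r)=(r+b)^{-1-\gamma}$, $b\ge0$. It amounts to
inserting a gap of length $b$ between $-1$ and $0$. The case $b=1$ is the model
of \cite{SU}.
\item The \emph{uniform barrier}: $q=\alpha p$, $\alpha\in[0,1)$. This is the
slowdown of \cite{CGJ2} with $\beta=0$.
\end{itemize}

\subsection{Notation}
A \emph{height function} is a map $h:\Z\to\Z$ such that
$\eta(x)=h(x)-h(x+1)\in\{0,1\}$. A jump from $x$ to $y$ raises $h$ by one on
$(x,y]$. This defines a process $(h_t)$, whose generator we also denote by
$\cL$. The variable $N_t=h_t(0)-h_0(0)$ counts the jumps across the barrier. Put
$S_th(x)=\E_h[h_t(x)]$, and let $h^*(x)=\max\{-x,0\}$ be the height function of
the configuration that is full on the left and empty on the right. The
\emph{maximal current through the barrier} is
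\[
J=\inf_{t>0}\frac{S_th^*(0)}{t}.
\]
We will see that this infimum is a limit and that $J\le m/4$. We measure the
strength of the barrier at distance $L\in\{0,1,\dots\}$ by
\[
\ell(L)=\sum_{r\ge1}(r-L)_+\,[p(r)-q(r)].
\]
This is the total rate removed from the jumps that cross both the origin and a
given bond at distance $L$. It is nonincreasing in $L$ and at most $m$.

The empirical measure is defined by
$\langle\pi^n_t,\varphi\rangle=n^{-1}\sum_x\eta_{nt}(x)\varphi(x/n)$. Initial
distributions $\mu_n$ are \emph{associated} to a measurable profile
$\rho_0:\R\to[0,1]$ if $\langle\pi^n_0,\varphi\rangle\to\int\varphi\rho_0$ in
probability for every $\varphi\in C_c(\R)$.

\subsection{Hydrodynamic equations}
The hydrodynamic equation is
\begin{equation}\label{pde}
\partial_t\rho+\partial_xf(\rho)=0\quad(x\ne0),\qquad
f(\rho(t,0^-))=f(\rho(t,0^+))\le J,
\end{equation}
whose solution we select by a variational formula; compare \cite{Se,IM}. Put
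\[
H_0(x)=-\int_0^x\rho_0,\qquad W(t,x)=\max_{0\le\rho\le1}\{tf(\rho)-\rho x\},\qquad
\Hf(t,x)=\min_{y\in\R}\{H_0(y)+W(t,x-y)\}.
\]
By the Hopf--Lax formula, $-\partial_x\Hf$ is the entropy solution without a
barrier. For a continuous function $Q$, put
\[
H^Q(t,x)=\min\Big\{\Hf(t,x),\ \min_{0\le s\le t}[Q(s)+W(t-s,x)]\Big\}.
\]

\begin{definition}\label{defsol}
The solution of \eqref{pde} with initial condition $\rho_0$ is
$\rho=-\partial_xH^Q$, where
\begin{equation}\label{Q}
Q(t)=\min_{0\le s\le t}\{\Hf(s,0)+J(t-s)\}.
\end{equation}
\end{definition}

If $J=m/4$, then $H^Q=\Hf$ for every $\rho_0$, and we call the barrier
\emph{invisible}. If $J<m/4$, the profile $\rho_0\equiv1/2$ develops a queue.
With $a=(1/4-J/m)^{1/2}$, the density at time $t$ is $1/2+a$ on $(-mat,0)$ and
$1/2-a$ on $(0,mat)$.

\subsection{Main results}

\begin{thm}[Hydrodynamic limit]\label{hyd}
Let $\gamma>1$, let $q$ be a barrier, and let $(\mu_n)$ be associated to
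$\rho_0$. Let $\rho$ be the solution of \eqref{pde}. For all $T,\varepsilon>0$
and $\varphi\in C_c(\R)$,
\[
\lim_{n\to\infty}\Pb_{\mu_n}\Big(\sup_{t\le T}\Big|\langle\pi^n_t,\varphi\rangle
-\int\varphi(x)\rho(t,x)\,dx\Big|>\varepsilon\Big)=0 .
\]
\end{thm}

For $\lambda,s>0$ define
\[
\cD_s(\lambda)=\sup_{L\ge0}\big(\ell(L)-\lambda(1+L)^{-2s}\big)_+ .
\]

\begin{thm}[Loss of current]\label{main}
\leavevmode
\begin{enumerate}
\item Let $1<\gamma<3/2$. There are positive constants $\varepsilon_0,c_0,C_0$,
depending only on $\gamma$, such that every barrier satisfies
\[
c_0\,\cD_{\gamma-1}(C_0)\ \le\ \frac m4-J\ \le\ \cD_{\gamma-1}(\varepsilon_0).
\]
\item Let $\gamma\ge3/2$ and $0<s<1/2$. There are positive constants $c_0,C_0$,
depending only on $\gamma$ and $s$, such that every barrier satisfies
$m/4-J\ge c_0\cD_s(C_0)$.
\end{enumerate}
\end{thm}

Thus, for $\gamma<3/2$, the barrier is invisible if
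$\sup_L(1+L)^{2\gamma-2}\ell(L)$ is small, and it is visible if this supremum is
large.

\begin{cor}[Queuing transition]\label{cor}
\leavevmode
\begin{enumerate}
\item Let $1<\gamma<3/2$. The slow bond is invisible for all $\alpha$
sufficiently close to $1$.
\item Let $1<\gamma<3/2$. There is $b_c\in(0,\infty)$ such that the thick
barrier has $J=m/4$ for $b\le b_c$ and $J<m/4$ for $b>b_c$.
\item Let $1<\gamma<2$. The uniform barrier has $J<m/4$ for every $\alpha<1$. If
$\gamma<3/2$, then
\[
c(1-\alpha)^2\le m/4-J\le C(1-\alpha)^2,
\]
with $c,C>0$ depending only on $\gamma$.
\end{enumerate}
\end{cor}

\section{Heuristic argument and the main estimate}\label{sheur}

Let $\mu$ be a Bernoulli product measure with densities
$\rho_x=1/2+u_x\in[1/4,3/4]$. Its mean current across the bond $\{z-1,z\}$ is
$j_z=\sum_{x<z\le y}c(x,y)\rho_x(1-\rho_y)$. Put $P(k)=\sum_{r\ge k}p(r)$.
Expanding the product gives the exact formula
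\begin{equation}\label{mf}
j_z=\frac m4+\frac12\sum_{k\ge1}P(k)\,(u_{z-k}-u_{z+k-1})
-\sum_{x<z\le y}p(y-x)u_xu_y-\vartheta_z\,\ell(|z|),
\qquad \vartheta_z\in[\tfrac1{16},1].
\end{equation}
For the last term, note that $(r-|z|)_+$ jumps of length $r$ cross both this
bond and the barrier.

Suppose that $u_x\approx-\theta\,\mathrm{sgn}(x)|x|^{1-\gamma}$, with $\theta$
small. Long jumps from the denser left side to the sparser right side then
produce an extra current of order $\theta|z|^{2-2\gamma}$. The quadratic term is
only of order $\theta^2|z|^{2-2\gamma}$. Hence $j_z\ge m/4$ everywhere if $\ell$
is small compared with $(1+|z|)^{2-2\gamma}$. In a deterministic monotone
evolution, this would keep the current at least $m/4$ for all times. In the
particle system there are also height fluctuations, of size $|z|^{1/2}$ at scale
$|z|$. Multiplied by the gradient of $u$, they suggest a correction of order
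$\theta|z|^{1/2-\gamma}$. This is negligible exactly when $\gamma<3/2$.

The following proposition, proved in Section \ref{sest}, makes this argument
rigorous.

\begin{prop}\label{key}
Let $\gamma>1$ and $0<\delta<1/4$. There are $K_0$ and $C_1$, depending only on
$\gamma$ and $\delta$, with the following property. Let $K\ge K_0$ be an
integer, $a\in(0,1]$ and $\zz=K+|z|$. Let $\mu$ be a product measure whose
densities $\rho_z\in[1/4,3/4]$ satisfy
\begin{equation}\label{reg}
|\rho_z-\rho_{z-1}|\le aK^{\gamma-1}\zz^{-\gamma}.
\end{equation}
Put $\Delta=|\rho_{+\infty}-\rho_{-\infty}|$ and
\[
\cE(z)=C_1\zz^{2\delta}\big(aK^{\gamma-1}\zz^{1/2-\gamma}+\Delta\zz^{-1/2}
+a\zz^{-1}\big).
\]
Then, for every barrier, every $j\in[0,m]$ and every $t\ge0$:
\begin{enumerate}
\item if $j_z-\cE(z)\ge j$ for all $z$, then $\E_\mu[N_t]\ge jt$;
\item if $j_z+\cE(z)\le j$ for all $z$, then $\E_\mu[N_t]\le jt$.
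\end{enumerate}
\end{prop}

\section{Tightness}\label{stight}

For $g:\Omega\to\R$, let $D_yg$ be the value of $g$ with $\eta(y)=1$ minus its
value with $\eta(y)=0$. Let $Z_t$ be a compound Poisson process with jumps of
size $r$ at rate $2p(r)$, so that $\E[Z_t]=2mt$. The next lemma is proved in
Appendix \ref{acoup}.

\begin{lem}\label{basic}
For every barrier the following hold.
\begin{enumerate}
\item $S_th$ is nondecreasing in $h$ and in $q$, and $S_t(h+1)=S_th+1$.
\item $S_th(x)=h(x)+g(\eta)$, where $g=g_{t,x}$ is continuous and
$\|D_yg\|_\infty\le\Pb(Z_t\ge|y-x|)$.
\item The function $G_t(h)=S_th(x)$ satisfies $\partial_tG_t=\cL G_t\in[0,m]$.
Moreover, $\mathrm{Var}_h(h_t(x))\le mt$.
\end{enumerate}
\end{lem}

We record three consequences. First, every height function satisfies
$h\le h(0)+h^*$, so
\begin{equation}\label{step}
\E_h[N_t]\le S_th^*(0).
\end{equation}
By the Markov property $S_th^*(0)$ is subadditive, and hence
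$S_th^*(0)/t\to J$.

Second, for any two height functions,
\begin{equation}\label{loc}
S_th(x)\ge S_th'(x)-\max_{|y-x|\le3mt}[h'(y)-h(y)]-o(t),
\end{equation}
where $o(t)$ is uniform in $h,h',x$. Indeed, let $k$ be the maximum in
\eqref{loc}. The height function $\max\{h+k,h'\}$ dominates $h'$ and equals
$h+k$ on the window $|y-x|\le3mt$. By Lemma \ref{basic}(2) and the law of large
numbers in $L^1$ for $Z_t$, changing a configuration outside this window changes
$g$ by $o(t)$.

Third, let primes refer to a second barrier $q'$. Duhamel's formula gives
\[
S'_th(x)-S_th(x)=\int_0^t\E_h\big[(\cL'-\cL)G'_{t-s}(h_s)\big]\,ds .
\]
By Lemma \ref{basic}(1), a single jump changes $G'_{t-s}$ by at most $1$.
Therefore
\begin{equation}\label{lip}
|J'-J|\le\sum_rr\,|q'(r)-q(r)|.
\end{equation}
If $|x|\ge3mt$, then by Lemma \ref{basic}(2) the change of $G'_{t-s}$ under any
fixed jump tends to $0$ as $t\to\infty$, uniformly in $s$, $x$ and $h$. By
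dominated convergence,
\begin{equation}\label{far}
S_th(x)=S^0_th(x)+o(t)\quad\text{uniformly for }|x|\ge3mt,
\end{equation}
where $S^0$ refers to the process with $q=p$.

It suffices to prove Theorem \ref{hyd} for deterministic initial configurations.
The general case follows by Skorohod's representation theorem and conditioning.
Choose the initial heights $h^n$ with $h^n(0)=0$. Then
$n^{-1}h^n(\lfloor nx\rfloor)\to H_0(x)$. The functions
$n^{-1}S_{nt}h^n(\lfloor nx\rfloor)$ are Lipschitz in $t$ and $x$, up to errors
$1/n$. Along a subsequence they converge locally uniformly to a Lipschitz
function $H$, with $H(0,\cdot)=H_0$, $0\le\partial_tH\le m$ and
$0\le-\partial_xH\le1$. The variance bound and the monotonicity of $h_t(x)$ in
each variable give, along this subsequence,
\begin{equation}\label{conc}
n^{-1}h_{nt}(\lfloor nx\rfloor)\longrightarrow H(t,x)
\quad\text{locally uniformly, in probability and in }L^1 .
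\end{equation}
Theorem \ref{hyd} follows by summation by parts once $H$ is identified.

\section{Characterization of limit points}\label{schar}

Fix a limit point $H$ and put $Q(t)=H(t,0)$. We show that $H=H^Q$ and that $Q$
is given by \eqref{Q}. Comparison arguments of this kind for monotone growth
models go back to \cite{Re}. By \eqref{step},
\begin{equation}\label{QJ}
0\le Q(t)-Q(s)\le J(t-s),\qquad s\le t.
\end{equation}

\textbf{I. Away from the barrier.} Compare $h_{ns}$, through \eqref{loc} and
\eqref{far}, with the stationary process of density $\rho$ without a barrier.
For $|x|>3m\tau$ this gives
\begin{equation}\label{aff}
\min_{|y-x|\le3m\tau}[H(s,y)+\rho(y-x)]\ \le\ H(s+\tau,x)-\tau f(\rho)\ \le\
\max_{|y-x|\le3m\tau}[H(s,y)+\rho(y-x)].
\end{equation}
Letting $\tau\to0$, we get $\partial_tH=f(-\partial_xH)$ almost everywhere. The
left inequality has a second consequence. If $\Phi$ is smooth and $H-\Phi$
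attains its minimum over $[0,T]\times\R$ at a point with $t>0$ and $x\ne0$, then
$\partial_t\Phi\ge f(-\partial_x\Phi)$ at that point.

Since $f$ is concave, mollifications of $H$ satisfy
$\partial_tH\le f(-\partial_xH)$. Integrating along segments yields
\begin{equation}\label{cone}
H(t,x)\le H(s,y)+W(t-s,x-y),\qquad s\le t.
\end{equation}
Hence $H\le H^Q$, with equality when $t=0$ or $x=0$.

For the reverse inequality, note that $H^Q$ is Lipschitz. It satisfies
\eqref{cone} because $W$ is subadditive, so
$\partial_tH^Q\le f(-\partial_xH^Q)$ almost everywhere. Let $H^{Q,\varepsilon}$
be a mollification of $H^Q$ at scale $\varepsilon$, using only later times, and
set
\[
\Phi=H^{Q,\varepsilon}-\kappa t-\kappa^2\sqrt{1+x^2}.
\]
For small $\kappa>0$, concavity gives $\partial_t\Phi<f(-\partial_x\Phi)$
everywhere. The function $H-\Phi$ tends to $+\infty$ as $|x|\to\infty$. Its
minimum over $[0,T]\times\R$ is therefore attained where $t=0$ or $x=0$, and
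there it is at least $-C\varepsilon$. Letting $\varepsilon,\kappa\to0$ proves
that $H=H^Q$.

\textbf{II. At the barrier.} For the initial height $h^*$ we have $Q(t)=Jt$ and
$\Hf=W$. So $J\le W(1,0)=m/4$, and by Step I the limit is
\[
H^*(t,y)=Jt+\min_{0\le u\le t}[W(u,y)-Ju].
\]
As $t\to\infty$, $H^*(t,y)-Jt$ converges locally uniformly to
$\Psi(y)=\inf_{u\ge0}[W(u,y)-Ju]$. Return to a general limit point. Apply
\eqref{loc} with $h=h_{ns}$ and with $h'$ the state at time $nt$ of the process
started from $h^*$. Letting $n\to\infty$ and then $t\to\infty$, we obtain
\begin{equation}\label{junc}
Q(s+\tau)\ge J\tau+\min_{|y|\le3m\tau}[H(s,y)-\Psi(y)].
\end{equation}

Suppose that $Q(t_0)<\Hf(t_0,0)$. Near $(t_0,0)$ we have $H<\Hf$. By Step I and
\eqref{QJ}, in that neighborhood
\[
H(s,y)=\min_{0\le u\le s}[Q(s-u)+W(u,y)]\ge Q(s)+\Psi(y).
\]
Now \eqref{QJ} and \eqref{junc} show that $Q$ has slope exactly $J$ near $t_0$.
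Consequently $Q(t)=\Hf(s,0)+J(t-s)$, where $s$ is the last time in $[0,t]$ at
which $Q(s)=\Hf(s,0)$. By \eqref{QJ} and $Q\le\Hf(\cdot,0)$, every other choice
of $s$ gives an upper bound for $Q(t)$. This proves \eqref{Q}, and with it
Theorem \ref{hyd}. \qed

\section{Estimates under product measures}\label{sest}

In this section we prove Proposition \ref{key}. Here $E$ denotes expectation
under $\mu$, and constants depend only on $\gamma$ and $\delta$. By \eqref{reg},
\begin{equation}\label{tv}
\sum_z|\rho_z-\rho_{z-1}|\le Ca .
\end{equation}

Fix $t$ and write $G(h)=S_th(0)=h(0)+g(\eta)$. For $x<y$, let $\nabla_{xy}G$ be
the increase of $G$ when a particle jumps from $x$ to $y$. We regard it as a
function of the coordinates other than $\eta(x)$ and $\eta(y)$. Lemma
\ref{basic} gives
\[
0\le\nabla_{xy}G\le1,\qquad\sum_x\|D_xg\|_\infty<\infty,\qquad
\frac d{dt}\E_\mu[N_t]=E[\cL G].
\]
Put $d_{xy}=E[\nabla_{xy}G]$ and $d_z=d_{z-1,z}$. Since $d_z\ge0$, the
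proposition follows from
\begin{equation}\label{goal}
\Big|E[\cL G]-j-\sum_z(j_z-j)\,d_z\Big|\le\sum_z\cE(z)\,d_z .
\end{equation}

\subsection{Reduction to a quadratic form}
Define
\[
\omega_x=\frac{\eta(x)-\rho_x}{\rho_x(1-\rho_x)},\qquad
\psi_{xy}=\omega_y-\omega_x+(\rho_y-\rho_x)\,\omega_x\omega_y=-\psi_{yx}.
\]
Multiplying by $\omega_x$ inside an expectation amounts to applying $D_x$.
Therefore, if $x<y$ and $X$ does not depend on $\eta(x),\eta(y)$,
\begin{equation}\label{ibp}
E[X\psi_{xy}\,g]=E[X\,\nabla_{xy}G]-\one_{\{x<0\le y\}}E[X].
\end{equation}
Let $e_x=E[\omega_xg]+\one_{\{x\ge0\}}$ and $\hat g(x,y)=E[\omega_x\omega_yg]$.
Taking $X=1$ gives
\[
d_{xy}=e_y-e_x+(\rho_y-\rho_x)\,\hat g(x,y).
\]
The series $\sum_z(e_z-e_{z-1})$ converges absolutely to $1$. Also $\hat g$ is
bounded, and it tends to $0$ as $x\to-\infty$, uniformly in $y$. Insert the last
display into $E[\cL G]=\sum_{x<y}c(x,y)\rho_x(1-\rho_y)d_{xy}$. This yields
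\begin{equation}\label{exact}
E[\cL G]-j-\sum_z(j_z-j)\,d_z=\sum_{x<y}A_{xy}\,\hat g(x,y),
\end{equation}
where
\[
A_{xy}=\big[c(x,y)\rho_x(1-\rho_y)-(j_y-j)\one_{\{y=x+1\}}\big](\rho_y-\rho_x).
\]
Writing $\rho_y-\rho_x$ as a sum of increments, we find
\begin{equation}\label{A}
\sum_{x<y}A_{xy}=j\,(\rho_{+\infty}-\rho_{-\infty}),\qquad
|A_{xy}|\le Cp(y-x)\,|\rho_y-\rho_x| .
\end{equation}

\subsection{The cost of an exchange}
For $i\ge0$ let $R_i=2^iK$ and $B_i=[-R_i,R_i)\cap\Z$. With $z$ ranging over the
sites such that $z-1,z\in B_i$, put
\[
\Pi_i=\sum_zd_z,\qquad
V_i=\max_z\big\|E[\nabla_{z-1,z}G\mid\eta|_{B_i}]\big\|_\infty,\qquad
\Lambda_i=R_i^{2\delta}\Pi_i+e^{-R_i^\delta}V_i .
\]

\begin{lem}\label{move}
For $x<y$ in $B_i$, we have $d_{xy}\le C\Pi_i$ and
$E[\nabla_{xy}G\mid\eta|_{B_i}]\le4R_iV_i$.
\end{lem}

\begin{proof}
Suppose that $\eta(x)=1$ and $\eta(y)=0$. Carry the particle from $x$ to $y$ by
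adjacent transpositions, and then carry the hole back to $x$. Each step either
does nothing or moves a particle one site to the right, and each bond is used at
most twice. This gives the second bound. Each intermediate configuration is a
fixed permutation of $\eta$. By \eqref{tv}, this permutation changes the weight
under $\mu$ by a bounded factor. This gives the first bound.
\end{proof}

The quantity $V_i$ accounts for rare configurations in $B_i$. The next lemma,
proved in Appendix \ref{arare}, bounds it by averages at larger scales.

\begin{lem}\label{rare}
If $K_0$ is large enough, then
$\sum_ie^{-R_i^\delta}V_i\le C\sum_iR_i^{-1}\Pi_i$.
\end{lem}

Say that a variable $X$ has \emph{size} $s$ if $E[X]=0$ and
$\|X\|_{L^r}\le Crs$ for all $r\ge1$. By Hoeffding's inequality, a linear form
$\sum k_w\omega_w$ has size $\|k\|_2$. The product of two linear forms
$\sum k_w\omega_w$ and $\sum k'_w\omega_w$ with disjoint supports has size
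$\|k\|_2\|k'\|_2$.

Let $X$ have size $s$ and depend only on $B_i\setminus\{x,y\}$, where $x<y$ lie
in $B_i$. Split the right side of \eqref{ibp} according to whether
$|X|\le sR_i^{2\delta}$. We have
$E[|X|;|X|>sR_i^{2\delta}]\le Cs\exp(-cR_i^{2\delta})$. The positivity of
$\nabla_{xy}G$ and Lemma \ref{move} then give
\begin{equation}\label{cost}
|E[X\psi_{xy}g]|\le Cs\big(R_i^{2\delta}d_{xy}+R_i^{-1}e^{-R_i^\delta}V_i\big)
\le Cs\Lambda_i .
\end{equation}
If each bond $\{z-1,z\}$ of $B_i$ is given such a variable $X_z$, we can sum the
first inequality and get
\begin{equation}\label{cost2}
\sum_z|E[X_z\psi_{z-1,z}\,g]|\le Cs\Lambda_i .
\end{equation}

\subsection{Replacement lemmas}

\begin{lem}\label{cubic}
Let $x\ne y$ be in $B_i$, and let $X=\sum k_w\omega_w$, the sum being over
$w\in B_i\setminus\{x,y\}$. Then
\[
|E[\omega_x\omega_yXg]|\le C\|k\|_2\Lambda_{i+1}
+C\|k\|_1\sum_{l>i}R_l^{-1}\Lambda_l .
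\]
\end{lem}

\begin{proof}
For each $l>i$ choose disjoint sets
$I_l^1,I_l^2,I_l^3\subset B_l\setminus B_{l-1}$, each with at least $R_l/4$
sites. For $v\in B_i$ and $n\in\{1,2,3\}$, define
\[
\Theta^n_l(v)=\frac1{|I^n_l|}\sum_{v'\in I^n_l}(\omega_v+\psi_{vv'})
=\frac1{|I^n_l|}\sum_{v'\in I^n_l}\omega_{v'}\,[1+(\rho_{v'}-\rho_v)\omega_v].
\]
By the first expression, $\Theta^n_l(v)-\omega_v$ is an average of variables
$\psi_{vv'}$. By the second, $\Theta^n_l(v)$ is centered and has $L^r$ norm at
most $C\sqrt{r/R_l}$.

In $E[\omega_x\omega_yXg]$, replace $\omega_x$ by $\Theta^1_{i+1}(x)$, and then
$\omega_y$ by $\Theta^2_{i+1}(y)$. Each time the remaining factors have size
$\|k\|_2$ and do not depend on the exchanged sites. By \eqref{cost}, the cost is
at most $C\|k\|_2\Lambda_{i+1}$.

Now expand $X$ and treat each $w$ separately. Replace $\omega_w$ by
$\Theta^3_{i+1}(w)$. Then, for $l=i+1,i+2,\dots$, raise the index of the three
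factors from $l$ to $l+1$, one at a time. At each step the other two factors
have size $R_l^{-1}$, so the step costs at most $CR_l^{-1}\Lambda_{l+1}$. The
first replacement costs $CR_{i+1}^{-1}\Lambda_{i+1}$ for the same reason. The
triple product tends to $0$ in $L^1$ as $l\to\infty$, and $g$ is bounded. Summing
with weights $|k_w|$ ends the proof.
\end{proof}

Let $\bar g_i$ be the average of $\hat g(x',y')$ over $x'\in[-2R_i,-R_i)$ and
$y'\in[R_i,2R_i)$.

\begin{lem}\label{quad}
Let $F_{xy}$ be coefficients indexed by the pairs $x<y$ in $B_i$, with
$\sum_x|F_{xy}|\le F$ for every $y$. Then
\[
\Big|\sum_{x<y}F_{xy}\,[\hat g(x,y)-\bar g_i]\Big|\le
CF\sqrt{R_i}\,(\Lambda_{i+1}+\Lambda_{i+2})+CaFR_i\sum_{l>i}R_l^{-1}\Lambda_l .
\]
\end{lem}

\begin{proof}
Telescope $\hat g(x,y)-\hat g(x',y')$ by moving $x$ leftwards to $x'$, and then
$y$ rightwards to $y'$, one site at a time. The two arguments never meet. After
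averaging over $x',y'$, the sum in the statement becomes
\[
\sum_zE[(X_z-X'_z)(\omega_z-\omega_{z-1})\,g],
\]
where $z$ ranges over the bonds of $B_{i+1}$ and
\[
X_z=\theta_z\sum_{y>z}\Big(\sum_{x\ge z}F_{xy}\Big)\omega_y,\qquad
X'_z=\theta'_z\Big(\sum_{x<y<z}F_{xy}\Big)\frac1{R_i}\sum_{x'}\omega_{x'} .
\]
Here $\theta_z$ is the fraction of the sites $x'$ with $x'<z$, and $\theta_z'$ is
the fraction of the sites $y'$ with $y'\ge z$. Both linear forms avoid the sites
$z-1$ and $z$. Their coefficients have $\ell^2$ norm at most $CF\sqrt{R_i}$ and
$\ell^1$ norm at most $CFR_i$. Finally write
\[
\omega_z-\omega_{z-1}=\psi_{z-1,z}-(\rho_z-\rho_{z-1})\,\omega_{z-1}\omega_z .
\]
Apply \eqref{cost2} to the first term. Apply Lemma \ref{cubic} in $B_{i+1}$,
together with \eqref{tv}, to the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\mathcal S_i$ be the set of pairs $x<y$ in $B_i$ that are not contained in
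$B_{i-1}$, with $B_{-1}=\emptyset$. On $\mathcal S_i$, the coefficients $A_{xy}$
satisfy the hypothesis of Lemma \ref{quad} with
\[
F=F_i=CaK^{\gamma-1}R_i^{-\gamma}.
\]
Indeed, if $y-x\le R_i/4$, then \eqref{reg} gives
$|\rho_y-\rho_x|\le C(y-x)aK^{\gamma-1}R_i^{-\gamma}$, and we use \eqref{A} and
$m<\infty$. If $y-x>R_i/4$, we use \eqref{tv} and
$\sum_{r>R_i/4}p(r)\le CR_i^{-\gamma}$.

Let $\sigma_i$ be the sum of $A_{xy}$ over all pairs in $B_i$. Subtracting the
remaining pairs from the total in \eqref{A}, we get
\[
|\sigma_i|\le m\Delta+Ca(K/R_i)^{\gamma-1}.
\]
Since $\bar g_i\to0$, summation by parts gives
\[
\sum_{x<y}A_{xy}\hat g(x,y)=\sum_i\sum_{\mathcal S_i}A_{xy}[\hat g(x,y)-\bar g_i]
+\sum_i\sigma_i\,(\bar g_i-\bar g_{i+1}).
\]
Lemma \ref{quad} bounds the first sum. It also bounds $\bar g_i-\bar g_{i+1}$, if
we apply it in $B_{i+1}$ to the uniform weights defining $\bar g_i$, for which
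$F=1/R_i$. The last term of the lemma contributes to $R_l^{-1}\Lambda_l$ a total
coefficient at most
\[
Ca\sum_{i<l}(F_iR_i+|\sigma_i|)\le C(a+l\Delta).
\]
As $l\le C\sqrt{R_l}$, we conclude that
\[
\Big|\sum_{x<y}A_{xy}\hat g(x,y)\Big|\le C\sum_lw_l\Lambda_l,\qquad
w_l=aK^{\gamma-1}R_l^{1/2-\gamma}+\Delta R_l^{-1/2}+aR_l^{-1}.
\]
We have $aR_l^{-1}\le w_l\le Ca$. By Lemma \ref{rare}, the terms containing $V_l$
therefore sum to at most $C\sum_lw_l\Pi_l$. What remains is
$C\sum_lw_lR_l^{2\delta}\Pi_l$. The weights $w_lR_l^{2\delta}$ decrease
geometrically, and the first box containing $\{z-1,z\}$ has $R_l$ comparable to
$\zz$. So this sum is at most $\sum_z\cE(z)d_z$ if $C_1$ is large enough. By
\eqref{exact}, this is \eqref{goal}.
\end{proof}

\section{The maximal current}\label{scur}

\begin{proof}[Proof of the upper bound on $m/4-J$ in Theorem \ref{main}]
Let $1<\gamma<3/2$ and $\delta=(3/2-\gamma)/4$. Fix a smooth even probability
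density $\phi$ supported in $[-1,1]$, and put $\phi_K=K^{-1}\phi(\cdot/K)$. Define
\begin{equation}\label{v}
U(x)=\mathrm{sgn}(x)\,|x|^{1-\gamma},\qquad v=U*\phi_K,\qquad
u_x=-\theta\,v(x+\tfrac12).
\end{equation}
Then $|v(x)|\le C\langle x\rangle^{1-\gamma}$ and
$|v'(x)|\le C\langle x\rangle^{-\gamma}$, uniformly in $K$. For small $\theta$,
Proposition \ref{key} applies with $a=C\theta K^{1-\gamma}$ and $\Delta=0$. Since
$\gamma<3/2$, it gives
\[
\cE(z)\le C\theta\zz^{1/2-\gamma+2\delta}\le C\theta K^{-2\delta}\zz^{2-2\gamma}.
\]

By Lemma \ref{lin} below, the linear term in \eqref{mf} is at least
$\theta(c-CK^{\gamma-2})\zz^{2-2\gamma}$. The quadratic term is bounded in
absolute value by
\[
\frac12\sum_{k\ge1}P(k)\,(u_{z-k}^2+u_{z+k-1}^2)\le C\theta^2\zz^{2-2\gamma}.
\]
To see this, treat separately the sites $x$ with $\langle x\rangle<\zz/2$. Their
weight $P(k)$ is at most $C\zz^{-\gamma}$, and the sum of $u_x^2$ over them is at
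most $C\theta^2\zz^{3-2\gamma}$.

Choose $\theta$ small and $K$ large, depending only on $\gamma$. Since
$\zz\le K(1+|z|)$, there is $\varepsilon_0>0$ such that, for all $z$,
\[
j_z-\cE(z)\ \ge\ \frac m4+\varepsilon_0(1+|z|)^{2-2\gamma}-\ell(|z|)\ \ge\
j:=\frac m4-\cD_{\gamma-1}(\varepsilon_0).
\]
If $j<0$ there is nothing to prove. Otherwise Proposition \ref{key}(1) and
\eqref{step} give $S_th^*(0)\ge jt$ for every $t$, so $J\ge j$.
\end{proof}

\begin{proof}[Proof of the lower bounds on $m/4-J$ in Theorem \ref{main}]
If $\gamma<3/2$, set $s=\gamma-1$. In both cases let $2\delta=1/2-s$. It suffices
to show that
\[
\ell(L)\ge C_0(1+L)^{-2s}\quad\Longrightarrow\quad J\le m/4-c_0\ell(L).
\]
Since $\ell\le m$, a large $C_0$ forces $L$ to be as large as we wish.

Let $a_0^2=c_1\ell(L)$, where $c_1\le1/(32m)$ is a small constant. Take
$u_x=a_0$ for $x\le-L/2$, $u_x=-a_0$ for $x\ge L/2$, and $u$ affine in between.
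Proposition \ref{key} applies with $K=L$ and $a=Ca_0$, and
$\cE(z)\le Ca_0L^{-s}$. The linear term in \eqref{mf} is at most
\[
Ca_0\sum_{k\ge1}k^{-\gamma}\min\{k/L,1\}\le Ca_0L^{-s}.
\]

If $|z|\ge L$, every pair $x<z\le y$ with $y-x<L/2$ has $u_xu_y=a_0^2$. For large
$L$, the quadratic term then contributes at most $-ma_0^2/2$ to $j_z$. If
$|z|<L$, it contributes at most $ma_0^2$, while the barrier contributes at most
$-\ell(L)/16\le-2ma_0^2$. Therefore, if $C_0$ is large, for all $z$,
\[
j_z+\cE(z)\le\frac m4-\frac{ma_0^2}2+Ca_0L^{-s}\le j:=\frac m4-\frac{ma_0^2}4 .
\]
Proposition \ref{key}(2) gives $\E_\mu[N_t]\le jt$.

On the other hand, the constant sequence $\mu_n=\mu$ is associated to the profile
with $H_0(x)=-x/2+a_0|x|$. For this profile $\Hf(t,0)=mt/4$, so $Q(t)=Jt$. By
\eqref{conc} and Section \ref{schar}, $\E_\mu[N_n]/n\to J$. Hence $J\le j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
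For the slow bond, $\ell(0)=1-\alpha$ and $\ell(L)=0$ for $L\ge1$. Thus
$\cD_{\gamma-1}(\varepsilon_0)=0$ when $1-\alpha\le\varepsilon_0$.

For the thick barrier, $p(r)-q(r)\le(1+\gamma)br^{-2-\gamma}$. Hence
\[
\ell(L)\le Cb(1+L)^{-\gamma}\le Cb(1+L)^{2-2\gamma},
\]
and $J=m/4$ for small $b$. By Lemma \ref{basic}(1) and \eqref{lip}, $J$ is
nonincreasing and continuous in $b$. Also $J\le\sum_rrq(r)$, which tends to $0$
as $b\to\infty$. This proves (2).

For the uniform barrier, $\ell(L)$ is comparable to
$(1-\alpha)(1+L)^{1-\gamma}$. If $\gamma<3/2$, both bounds in Theorem
\ref{main}(1) are of order $(1-\alpha)^2$, as one sees by optimizing over
$(1+L)^{1-\gamma}$. If $3/2\le\gamma<2$, choose $s<1/2$ with $2s>\gamma-1$. Then
$\cD_s(C_0)>0$ for every $\alpha<1$.
\end{proof}

\appendix

\section{Couplings}\label{acoup}

We use the following standard facts \cite[Chapters I.3 and VIII]{Li}. The rates
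$c$ define a Feller semigroup $P_t$. Its generator is given by the series
defining $\cL$ on every continuous $g$ with $\sum_x\|D_xg\|_\infty<\infty$. The
semigroups obtained by keeping only the jumps inside $[-N,N]$ converge strongly
to $P_t$ as $N\to\infty$.

\begin{proof}[Proof of Lemma \ref{basic}]
Let $\mathsf w(\eta)=\sum_{y<x\le y'}c(y,y')\eta(y)[1-\eta(y')]$. This function
is continuous and takes values in $[0,m]$. We have $S_th(x)=h(x)+g(\eta)$ with
$g=\int_0^tP_s\mathsf w\,ds$. In particular, $S_th(x)$ is the limit of the same
quantity for the truncated processes.

(1) The identity $S_t(h+1)=S_th+1$ is clear. For monotonicity we may work with
the truncated rates $c_N$. They have the property
\begin{equation}\label{nest}
c_N(x,y)\le c_N(x',y')\quad\text{whenever }x\le x'<y'\le y,
\end{equation}
because $p$ and $q$ are nonincreasing and $q\le p$. Label the particles and the
holes by
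\[
X_k(h)=\sup\{x:h(x)\ge k\},\qquad Y_l(h)=\sup\{y:h(y)+y<l\},\qquad k,l\in\Z .
\]
Every particle and every hole has exactly one label. If $X_k<Y_l$ are finite, the
jump from $X_k$ to $Y_l$ transforms $h$ into
\[
T_{kl}h(x)=h(x)+\one_{\{h(x)<\min(k,\,l-x)\}} .
\]
If $X_k\ge Y_l$, then $T_{kl}h=h$. The map $T_{kl}$ preserves order, and
$T_{kl}h\ge h$.

Let $h\le h'$ evolve with barriers $q\le q'$. Then $X_k(h)\le X_k(h')$ and
$Y_l(h')\le Y_l(h)$. Suppose that the move $(k,l)$ has positive rate for $h$.
Either $T_{kl}h'=h'$, or by \eqref{nest} the move has at least the same rate for
$h'$. We can thus couple the processes so that $T_{kl}$ is applied to $h'$
whenever it is applied to $h$. This coupling preserves the order.

(2) Add a particle at $y$ and use the basic coupling. The two processes differ at
a single site $\xi_t$, and their currents across $\{x-1,x\}$ differ by
$\one_{\{\xi_t\ge x\}}-\one_{\{y\ge x\}}$. The site $\xi_t$ makes jumps of length
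$r$ at rate at most $2p(r)$. So $|\xi_t-y|$ is stochastically dominated by $Z_t$.

(3) We have $\cL G_t=\mathsf w+\cL g=P_t\mathsf w=\partial_tG_t$, which lies in
$[0,m]$. The martingale $(G_{t-s}(h_s))_{s\le t}$ ends at $h_t(x)$, and by (1)
its jumps lie in $[0,1]$. Its predictable quadratic variation is therefore at
most $\int_0^t\cL G_{t-s}(h_s)\,ds\le mt$.
\end{proof}

\section{A discrete convergence}

\begin{lem}\label{lin}
Let $1<\gamma<3/2$ and let $v$ be given by \eqref{v}. There are $c,C>0$,
independent of $K$, such that for all $z\in\Z$,
\[
\sum_{k\ge1}P(k)\,[v(z+k-\tfrac12)-v(z-k+\tfrac12)]\ge
c\zz^{2-2\gamma}-C\zz^{-\gamma}.
\]
\end{lem}

\begin{proof}
We first claim that, for $x\ne0$,
\begin{equation}\label{beta}
\int_0^\infty t^{-\gamma}[U(x+t)-U(x-t)]\,dt=C_\gamma|x|^{2-2\gamma},\qquad
C_\gamma=\frac{\Gamma(2-\gamma)^2}{(\gamma-1)\,\Gamma(3-2\gamma)}>0 .
\end{equation}
By scaling and symmetry we may take $x=1$. Put $\zeta=\gamma-1$ and replace
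$t^{-\gamma}$ by $t^{s-1}$. The integral is analytic for
$-1<\operatorname{Re}s<\zeta$. For $0<s<\zeta$ it equals
\[
B(s,\zeta-s)-B(s,1-\zeta)+B(\zeta-s,1-\zeta),
\]
where $B$ is Euler's beta function. At $s=-\zeta$ the first and third terms
cancel, and the second equals $C_\gamma$. This proves \eqref{beta}.

Put $\chi(t)=v(z+t)-v(z-t)$. Since $2-2\gamma>-1$, we may convolve \eqref{beta}
with $\phi_K$, which gives
\[
\int_0^\infty t^{-\gamma}\chi(t)\,dt\ge C_\gamma\zz^{2-2\gamma}.
\]
For $k\ge2$, the difference between $P(k)\chi(k-\frac12)$ and
$\gamma^{-1}\int_{k-1}^kt^{-\gamma}\chi(t)\,dt$ is at most
\[
Ck^{-1-\gamma}|\chi(k-\tfrac12)|+Ck^{-\gamma}\int_{k-1}^k|\chi'(t)|\,dt .
\]
For $t\le\zz/2$ we have $|\chi'(t)|\le C\zz^{-\gamma}$ and
$|\chi(t)|\le Ct\zz^{-\gamma}$. So the terms with $k\le\zz/2$, including $k=1$,
give a total error at most $C\zz^{-\gamma}$. The other terms do so too, because
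the supremum and the total variation of $\chi$ are bounded by a constant.
\end{proof}

\section{Proof of Lemma \ref{rare}}\label{arare}

The idea is that any configuration in $B_i$ can be bounded above and below by
typical configurations. It suffices to move a few particles across $B_i$, between
two much larger blocks.

Fix an integer $\kappa\ge4$ with $(\kappa-1)(\gamma-1)\ge1$. Given $i$, write
$R=R_i$ and let $i'$ be the least index with $R_{i'}\ge R^\kappa$. The map
$i\mapsto i'$ is injective, and $R_{i'}<2R^\kappa$. We claim that
\begin{equation}\label{rec}
V_i\le CR_i\,\Pi_{i'}+4e^{-\sqrt{R_{i'}}}\,V_{i'} .
\end{equation}
The lemma follows from \eqref{rec}. Indeed, the sum
$\sum_ie^{-R_i^\delta}V_i$ is finite because $V_i\le1$. Multiply \eqref{rec} by
$e^{-R_i^\delta}$ and sum over $i$. For large $K_0$, the last terms contribute at
most half of the left side, and $R_ie^{-R_i^\delta}\le CR_{i'}^{-1}$.

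To prove \eqref{rec}, consider the blocks $I^-=[-R_{i'},-R_{i'}/2)$ and
$I^+=[R_{i'}/2,R_{i'})$, each with $n=R_{i'}/2$ sites. By \eqref{reg}, the
density oscillates on each block by at most $C(K/R_{i'})^{\gamma-1}\le C/R$. Let
$\xi$ be a sample of $\mu$ outside $B_i$. Let $T$ be the event that, in both
blocks, the fraction of occupied sites is within $1/R$ of its mean. Hoeffding's
inequality gives $\mu(T^c)\le4e^{-\sqrt{R_{i'}}}$.

Fix a bond $\{z-1,z\}\subset B_i$ and a configuration $\sigma$ on $B_i$ with
$\sigma(z-1)=1$ and $\sigma(z)=0$. Let $\sigma'$ be the configuration after the
jump from $z-1$ to $z$. The event $T$ depends only on $B_{i'}$, so
\[
E[\nabla_{z-1,z}G(\sigma,\xi);T^c]\le\mu(T^c)\,V_{i'} .
\]
It remains to bound the expectation on $T$ by $CR\,\Pi_{i'}$.

\textbf{I. A chain of configurations.} In each block, list the particles of $\xi$
in uniformly random order, and do the same with the holes. For an integer $s$,
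\emph{operation $s$} fills the first $s$ holes if $s\ge0$, and removes the first
$|s|$ particles if $s<0$. On $T$ it is defined for $|s|\le6R$, if $K_0$ is large.

Let $\tau$ be an independent sample of $\mu$ on $B_i$. Let $D$ be the number of
particles of $\sigma$ minus that of $\tau$, so that $|D|\le2R$. For $|s|\le4R$,
let $\zeta_s$ be the configuration that equals $\tau$ on $B_i$ and is obtained
from $\xi$ by operation $-s$ on $I^-$ and operation $s+D$ on $I^+$.

All these configurations have as many particles in $B_{i'}$ as $(\sigma,\xi)$.
Normalize their height functions to agree outside $B_{i'}$. Changing the contents
of $B_i$ changes heights by at most $2R$. Therefore the height functions are
ordered as
\[
\zeta_{-4R}\le(\sigma,\xi)\le(\sigma',\xi)\le\zeta_{4R}.
\]
Moreover, $\zeta_{s+1}$ is obtained from $\zeta_s$ by moving one particle from a
site $x_s\in I^-$ to a site $y_s\in I^+$. Since $G$ is monotone,
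\begin{equation}\label{chain}
\nabla_{z-1,z}G(\sigma,\xi)\le\sum_{s=-4R}^{4R-1}\nabla_{x_sy_s}G(\zeta_s)
\quad\text{on }T.
\end{equation}

\textbf{II. The law of the chain.} Consider one block, with mean density
$\bar\rho$, and let $0\le s\le6R$. A configuration $\zeta$ with $N+s$ particles
arises by operation $s$ from $\binom{N+s}s$ configurations. Each of them produces
$\zeta$ with probability $\binom{n-N}s^{-1}$. Since the density oscillates by at
most $C/R$, each has weight at most
$C\mu(\zeta)\,((1-\bar\rho)/\bar\rho)^s$. On $T$ we have
$|N/n-\bar\rho|\le1/R$, and also $s/n\le1/R$. Thus
\[
\binom{N+s}s\binom{n-N}s^{-1}\le
\Big(\frac{\bar\rho}{1-\bar\rho}\Big)^s\Big(1+\frac CR\Big)^s .
\]
It follows that, on $T$, operation $s$ produces $\zeta$ with probability at most
$C\mu(\zeta)$. The same holds for negative $s$, by exchanging particles and
holes.

When $|s|$ increases by one, the site that changes is uniform among at least
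$n/8$ candidates, given the current configuration. Changing one site affects
$\mu$ by a bounded factor. Given $\tau$, the two blocks are independent, so the
joint law of $(\zeta_s,x_s,y_s)$ on $T$ is at most $Cn^{-2}$ times the product of
$\mu$ and the counting measure on $I^-\times I^+$. By Lemma \ref{move},
\[
E[\nabla_{x_sy_s}G(\zeta_s);T]\le\frac C{n^2}\sum_{x\in I^-}\sum_{y\in I^+}d_{xy}
\le C\,\Pi_{i'} .
\]
Summing over the $8R$ terms in \eqref{chain} proves \eqref{rec}. \qed

\begin{thebibliography}{99}

\bibitem{Ba} C.~Bahadoran. Blockage hydrodynamics of one-dimensional driven
conservative systems. \emph{Ann. Probab.}, 32:805--854, 2004.

\bibitem{BSS} R.~Basu, V.~Sidoravicius, and A.~Sly. Last passage percolation with
a defect line and the solution of the slow bond problem. arXiv:1408.3464.

\bibitem{CGJ1} P.~Cardoso, P.~Gon\c calves, and B.~Jim\'enez-Oviedo. Hydrodynamic
behavior of long-range symmetric exclusion with a slow barrier: diffusive regime.
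arXiv:2111.02868.

\bibitem{CGJ2} P.~Cardoso, P.~Gon\c calves, and B.~Jim\'enez-Oviedo. Hydrodynamics
of a $d$-dimensional long jumps diffusive symmetric exclusion with a slow barrier.
arXiv:2304.01152.

\bibitem{FLS} P.~A. Ferrari, J.~L. Lebowitz, and E.~Speer. Blocking measures for
asymmetric exclusion processes via coupling. \emph{Bernoulli}, 7:935--950, 2001.

\bibitem{GJ} P.~Gon\c calves and M.~Jara. Density fluctuations for exclusion
processes with long jumps. \emph{Probab. Theory Related Fields}, 170:311--362,
2018.

\bibitem{HTN} M.~Ha, J.~Timonen, and M.~den Nijs. Queuing transitions in the
asymmetric simple exclusion process. \emph{Phys. Rev. E}, 68:056122, 2003.

\bibitem{IM} C.~Imbert and R.~Monneau. Flux-limited solutions for quasi-convex
Hamilton--Jacobi equations on networks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.},
50:357--448, 2017.

\bibitem{JL} S.~A. Janowsky and J.~L. Lebowitz. Finite-size effects and shock
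fluctuations in the asymmetric simple-exclusion process. \emph{Phys. Rev. A},
45:618--625, 1992.

\bibitem{JM} M.~Jara and O.~Menezes. Non-equilibrium fluctuations of interacting
particle systems. arXiv:1810.09526.

\bibitem{Li} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{Re} F.~Rezakhanlou. Continuum limit for some growth models II.
\emph{Ann. Probab.}, 29:1329--1372, 2001.

\bibitem{SSZ} S.~Sarkar, A.~Sly, and L.~Zhang. Infinite order phase transition in
the slow bond TASEP. \emph{Comm. Pure Appl. Math.}, 77, 2024.

\bibitem{Se} T.~Sepp\"al\"ainen. Hydrodynamic profiles for the totally asymmetric
exclusion process with a slow bond. \emph{J. Stat. Phys.}, 102:69--96, 2001.

\bibitem{SS} S.~Sethuraman and D.~Shahar. Hydrodynamic limits for long-range
asymmetric interacting particle systems. \emph{Electron. J. Probab.}, 23:1--54,
2018.

\bibitem{Sp} F.~Spitzer. Interaction of Markov processes. \emph{Advances in
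Math.}, 5:246--290, 1970.

\bibitem{SU} J.~Szavits-Nossan and K.~Uzelac. Impurity-induced shocks in the
asymmetric exclusion process with long-range hopping. \emph{J. Stat. Mech.},
P12019, 2009.

\end{thebibliography}
\end{document}
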